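# Generic expansions by a reduct and fusions over a stable theory preserve NSOP$_n$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that Kim-independence in every NSOP$_1$ theory satisfies the generic independence theorem over a stable reduct, answering a question of Kruckman, Tran and Walsberg. We show that d'Elbée's generic expansion by a reduct, and every interpolative fusion over a stable theory, preserve NSOP$_n$ for every $n$, with no further hypothesis. We also show that d'Elbée's sufficient condition for the existence of the generic expansion is necessary when the reduct carries a group structure.

## 1. Introduction

### Previous results

Let $T$ be an $L$-theory with only infinite models, and let $T_0$ be its reduct to $L_0\subseteq L$. Let $T_S$ be the theory of models of $T$ with a predicate $S$ for an $L_0$-substructure that is a model of $T_0$. Following d'Elbée [dE], the triple $(T,T_0,L_0)$ is *suitable* if:

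- **(H1)** $T$ is model complete.
- **(H2)** $T_0$ is model complete, and $\operatorname{acl}_0(A)\models T_0$ for every infinite $A$.
- **(H3⁺)** $\operatorname{acl}_0$ is a modular pregeometry.
- **(H4)** For each $L$-formula $\varphi(x,y)$ there is an $L$-formula that holds of $b\in M\models T$ exactly when $\varphi(x,b)$ has a solution, in some $N\succ M$, that is $\operatorname{acl}_0$-independent over $M$.

D'Elbée proved that $T_S$ then has a model companion $TS$.

Write $\downarrow$ for independence in $T_0$, $\downarrow^K$ for Kim-independence, and $\overline X$ for $\operatorname{acl}(X)$. His preservation theorem [dE, Theorem 4.1] says that $TS$ is NSOP$_1$ if $T$ is NSOP$_1$ **and** satisfies:

**(A)** For algebraically closed $A,B,C$ containing a model $M$, if $C\downarrow^K_MAB$ and $A\downarrow^K_MB$, then $\overline{AB}\downarrow_{AB}\overline{AC}\ \overline{BC}$.

Condition (A) does not follow from NSOP$_1$. For a generic binary function $f$, Kim-independence is algebraic independence [KrR], and the hypotheses of (A) allow $f(a,b)=f(a,c)\notin A\cup B$.

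The strongest later result I know concerns interpolative fusions [KTW1, KTW2]. Let $T_i$ be $L_i$-theories whose languages pairwise intersect in $L_\cap$ and which have the same reduct $T_\cap$. Their fusion $T_\cup^*$ is the model companion of $\bigcup_i T_i$, taken after Morleyizing each $T_i$.

By [KTW2, Theorem 1.1], $T^*_\cup$ is NSOP$_1$ if $T_\cap$ is stable, each $T_i$ is NSOP$_1$, **and** each $T_i$ satisfies the *$T_\cap$-generic independence theorem*. That paper verifies the last hypothesis when $T_i$ is stable or $T_\cap$ has trivial forking. It asks whether the hypothesis always holds [KTW2, Question 2.25].

I know of no general preservation theorem for NSOP$_n$, $n\ge4$, for either construction. The recent results of J. Kim [Ki] treat other constructions, such as pairs of geometric structures.

### New results

We consider two kinds of reduct.

- **(S)** $T_0$ is stable with weak elimination of imaginaries, and $\downarrow$ is nonforking in $T_0$.
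- **(P)** $\operatorname{acl}_0$ is a modular pregeometry, and $\downarrow$ is its independence relation.

Every stable reduct satisfies (S) once its imaginary sorts are added.

**Theorem A (generic independence theorem).** *Let $T$ be NSOP$_1$, with a reduct satisfying (S) or (P). Let $A_1,A_2,B,C$ be algebraically closed sets containing a model $M$, with*
$$A_1\equiv_MA_2,\qquad A_1\downarrow^K_MB,\qquad A_2\downarrow^K_MC,\qquad B\downarrow^K_MC.$$
*Then there is $A$ with $A\equiv_BA_1$, $A\equiv_CA_2$ and $A\downarrow^K_MBC$ such that*
$$\overline{AB}\downarrow_{AB}\overline{AC}\ \overline{BC}\qquad\text{and}\qquad\overline{AB}\downarrow_A\overline{AC}$$
*hold for every permutation of $A,B,C$.*

This answers [KTW2, Question 2.25]. Although (A) may fail for some amalgams, its conclusion always holds for a suitable amalgam.

Let $H$ be a finite directed graph without loops, 2-cycles or isolated vertices. A *chain* for a formula $\varphi(x,y)$ is a sequence $(a_i)_{i<\omega}$ with $\varphi(a_i,a_j)$ for all $i<j$. Call a theory NSOP$_H$ if $H$ maps homomorphically into every definable relation that has a chain. Parameters are allowed. For $n\geq3$, Shelah's NSOP$_n$ is the case of the directed $n$-cycle.

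**Theorem B.** *Let $(T,T_0,L_0)$ be suitable, and let $(\mathbb M,S)$ be a monster model of $TS$. Then $(\mathbb M,S)$ is NSOP$_1$, respectively NSOP$_H$, if and only if $\mathbb M$ is. In the NSOP$_1$ case, algebraically closed sets $A,B$ containing $M\prec(\mathbb M,S)$ are Kim-independent over $M$ if and only if they are so in $T$ and*
$$S\cap\operatorname{acl}_0(AB)=\operatorname{acl}_0\big((S\cap A)\cup(S\cap B)\big).$$

**Theorem C.** *Suppose $T_\cap$ is stable and $T^*_\cup$ exists, with monster model $\mathbb M$. Then $\mathbb M$ is NSOP$_1$, respectively NSOP$_H$, if and only if every reduct $\mathbb M|L_i$ is. In the NSOP$_1$ case, add the imaginary sorts of $T_\cap$. Then algebraically closed sets containing $M\prec\mathbb M$ are Kim-independent over $M$ if and only if they are so in every $\mathbb M|L_i$.*

Since NSOP$_2$ equals NSOP$_1$ [Mu], both constructions preserve NSOP$_n$ for all $n\ge1$. Chernikov's theorem that SOP$_2$ equals SOP$_3$ [Ch] is not used. Stability of $T_\cap$ cannot be weakened to simplicity: [KTW2] gives a fusion of simple theories over a simple theory that has SOP$_1$.

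The last result sharpens d'Elbée's existence theorem.

**Theorem D.** *Assume (H1), (H2) and (H3⁺), and that $T_0$ defines, without parameters, a group structure on the universe. Then $T_S$ has a model companion if and only if (H4) holds.*

A weak converse appears in [dE, Remark 1.9]. Characterizations for o-minimal $T$ are in [BG, Chi].

The main idea for Theorems A–C is to replace each vertex of an amalgamation problem by many copies of itself, and each edge by a grid of independent copies. We solve the enlarged problem arbitrarily. A counting argument then finds a solution of the original problem inside it that is free in $T_0$.

## 2. Free systems

In Sections 2 and 3, $T$ is complete and $T_0$ satisfies (S) or (P). Types, automorphisms and $\operatorname{acl}$ refer to a monster model $\mathbb M$ of $T$. Sets are small and enumerated, juxtaposition denotes union, and $X_{<i}=\bigcup_{k<i}X_k$. A *coheir sequence* over a model $M$ is a Morley sequence of a global type finitely satisfiable in $M$. A formula is *algebraic in $z$* if it has boundedly many solutions $z$ for all values of its other variables.

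We use the usual calculus for $\downarrow$ without comment: invariance, symmetry, monotonicity, base monotonicity, transitivity, finite character and local character. A family is *independent over $B$* if each member is $\downarrow$-independent over $B$ from the union of the others.

**Lemma 1.**

(a) *If $(X_i)$ is independent over $B$, then $X_i\downarrow_BZ$ for all but at most $|Z|+|T|$ indices $i$.*

(b) *If $\operatorname{tp}(A/BC)$ is finitely satisfiable in $C$, then $A\downarrow_CB$.*

(c) *If $B=\overline B$, then for all $A,D$ there is $A'\equiv_BA$ with $A'\downarrow_BD$.*

(d) *In any theory, suppose $\operatorname{tp}(X/W)$ is finitely satisfiable in $Y$, and $Y\subseteq P_i=\overline{P_i}\subseteq W$ for all $i$. Then $\operatorname{tp}(\bigcup_i\overline{XP_i}\,/\,\overline W)$ is finitely satisfiable in $\bigcup_iP_i$.*

*Proof.* (a) Choose $J$ of size at most $|Z|+|T|$ such that $Z$ is independent from the whole family over $B\cup\bigcup_{j\in J}X_j$. Every $i\notin J$ works.

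(b) This is standard in case (S). In case (P), suppose a tuple from $B$ is independent over $C$ but dependent over $CA$. An algebraic formula witnesses the dependence. Its parameters from $A$ can be replaced by parameters from $C$, a contradiction.

(c) In case (P), choose $A'\equiv_B A$ with $\overline{A'B}\cap\overline{DB}=B$ [Ho, Theorem 6.4.5], and use modularity.

In case (S), fix a finite set $\Delta$ of $L_0$-formulas. The global $\Delta$-types consistent with $\operatorname{tp}(A/B)$ form a nonempty closed $\operatorname{Aut}(\mathbb M/B)$-invariant set. By stability it has finitely many points of maximal Cantor–Bendixson rank. The canonical parameters of their definitions therefore have finite orbits over $B$. By weak elimination of imaginaries and $B=\overline B$, these points are $L_0$-definable over $B$. By compactness, $\operatorname{tp}(A/B)$ is consistent with a global $L_0$-type that is $B$-invariant in $T_0$. Such a type does not fork over $B$.

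(d) Some extension of $\operatorname{tp}(X/W)$ to $\overline W$ is finitely satisfiable in $Y$, and all its extensions to $\overline W$ are conjugate over $W$. So $\operatorname{tp}(X/\overline W)$ is finitely satisfiable in $Y$.

Suppose $\varphi(d_1,\dots,d_k,w)$ holds, with $d_i\in\overline{XP_i}$ and $w\in\overline W$. Choose formulas $\alpha_i(z_i,x)$ over $P_i$, algebraic in $z_i$ and true of $(d_i,X)$. The formula $\exists\bar z\,(\varphi(\bar z,w)\wedge\bigwedge_i\alpha_i(z_i,x))$ has a solution in $Y$. The corresponding witnesses $z_i$ lie in $P_i$. ∎

Fix a model $M$. An *edge* is a triple $(A,B,D)$ with $M\subseteq A\cap B$ and $AB\subseteq D$. A *copy* of a set or an edge is its image under an automorphism over $M$.

For a graph $G$, a *$G$-system* consists of sets $A_v$ for the vertices and $D_{uv}$ for the edges of $G$, such that each $(A_u,A_v,D_{uv})$ is an edge. These sets are its *cells*. The system is *free* if $(A_v)_v$ is independent over $M$ and, for every edge $e=uv$,
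$$D_e\ \downarrow_{A_uA_v}\ \bigcup_wA_w\cup\bigcup_{f\ne e}D_f.$$
A *grid* $(A_i,B_j,D_{ij})_{i,j}$ is a system on a complete bipartite graph.

**Lemma 2.**

(a) *In a free system, $A_v$ is independent over $M$ from the union of the cells not involving $v$.*

(b) *A grid is free if the following three conditions hold: its vertices are independent over $M$; for each $i$, the family $(D_{ij})_j$ is independent over $A_i$; and the rows $R_i=\bigcup_jD_{ij}$ are independent over $\bigcup_jB_j$.*

*Proof.* (a) Start with the other vertices, and add the edges not involving $v$ one at a time. If $W$ is the union so far, then $A_v\downarrow_MW$ and $D_e\downarrow_WA_v$, so $A_v\downarrow_MWD_e$.

(b) Put $D'=A_i\cup\bigcup_{k\ne j}D_{ik}$. The second condition gives $D_{ij}\downarrow_{A_iB_j}D'$. The third gives $D_{ij}\downarrow_{B_jD'}\bigcup_{k\ne i}R_k$. Apply transitivity. ∎

**Lemma 3.** *Given a free grid and a set $Z$, all but at most $|Z|+|T|$ indices $j$ have the following property. For every set $Z'$, all but at most $|Z'|+|T|$ indices $i$ satisfy $D_{ij}\downarrow_{A_iB_j}ZZ'$.*

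*Proof.* Let $V$ be the union of the vertices. The $D_{ij}$ are independent over $V$, and hence so are the columns $\bigcup_iD_{ij}$. By Lemma 1(a), all but at most $|Z|+|T|$ columns are independent from $Z$ over $V$.

For such a column $j$, the family $(D_{ij})_i$ is independent over $VZ$. So $D_{ij}\downarrow_{VZ}Z'$ for all but at most $|Z'|+|T|$ indices $i$. Combine this with $D_{ij}\downarrow_VZ$ and $D_{ij}\downarrow_{A_iB_j}V$. ∎

**Lemma 4 (selection).** *Let $G$ be a graph on $\{1,\dots,n\}$ without isolated vertices, and let $\lambda\ge|T|$. Suppose we have sets $A^v_i$ and $D^{uv}_{ij}$ of size at most $\lambda$, for $i,j<\lambda^{+n}$, such that $(A^u_i,A^v_j,D^{uv}_{ij})_{i,j}$ is a free grid for each edge $uv$. Then for some indices $i_1,\dots,i_n$, the $G$-system $(A^v_{i_v},D^{uv}_{i_ui_v})$ is free.*

*Proof.* At vertex $v$, keep only the indices below $\lambda^{+v}$. We choose $i_n,i_{n-1},\dots,i_1$ in this order.

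At stage $v$, consider the cells that do not involve $v$ and that have index $i_w$ at each vertex $w>v$ they involve. Let $Z_v$ be their union, so $|Z_v|\le\lambda^{+(v-1)}$. Choose $i_v$ so that:

1. $A^v_{i_v}\downarrow_MZ_v$.
2. For each neighbour $u<v$, the index $j=i_v$ has the property in Lemma 3 for the grid on $uv$ and the set $Z=Z_v$.
3. For each neighbour $w>v$, the set $D^{vw}_{i_vi_w}$ is independent from $Z_wZ_v$ over $A^v_{i_v}A^w_{i_w}$.

Each requirement excludes at most $\lambda^{+(v-1)}$ indices. This follows, respectively, from Lemma 1(a), from Lemma 3, and from requirement 2 at stage $w$. So the choice is possible.

The selected vertices are independent by requirement 1. Every selected cell other than the edge $vw$ lies in $Z_vZ_w$, so requirement 3 gives freeness. ∎

## 3. The generic independence theorem

Assume $T$ is NSOP$_1$, and write $\downarrow^K$ for $\downarrow^K_M$. We use these published facts.

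- **(K1)** [KR] The relation $\downarrow^K$ satisfies invariance, symmetry, monotonicity, existence and extension. It is unchanged by taking algebraic closures over $M$. It has *strong finite character*: if $a\not\downarrow^Kb$, then some formula in $\operatorname{tp}(a/Mb)$ has no solution $a'$ with $a'\downarrow^Kb$. In particular, $a\downarrow^Kb$ whenever $\operatorname{tp}(a/Mb)$ is finitely satisfiable in $M$.
- **(K2)** (Kim's lemma [KR].) If $(b_j)$ is an infinite coheir sequence over $M$ and $a'b_j\equiv_Mab$ for all $j$, then $a\downarrow^Kb$.
- **(K3)** [KrR, Theorem 2.13] Suppose $a_1\equiv_Ma_2$, $a_1\downarrow^Kb$, $a_2\downarrow^Kc$ and $b\downarrow^Kc$. Then there is $a$ with $a\equiv_{Mb}a_1$, $a\equiv_{Mc}a_2$ and $a\downarrow^Kbc$ (the *independence theorem*). Moreover, $a$ can be chosen with $b\downarrow^Kac$ and $c\downarrow^Kab$.

Call a sequence $(B_j)$ *K-independent* if $B_j\downarrow^KB_{<j}$ for all $j$. Iterating (K3), and taking unions of types at limits, gives:

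- **(K4)** If $A\downarrow^KB$ and $(B_j)$ is a K-independent sequence of copies of $B$, then there is $A'\downarrow^K\bigcup_jB_j$ with $A'B_j\equiv_MAB$ for all $j$.

Applying (K4) to a long coheir sequence and using Lemma 1(a),(b) gives:

- **(K5)** $A\downarrow^KB$ implies $A\downarrow_MB$.

A *Kim edge* is an edge $(A,B,D)$ with $A,B$ algebraically closed and $A\downarrow^KB$. A *triangle problem* consists of three Kim edges
$$e_1=(A_1,B_1,D_1),\qquad e_2=(A_2,C_2,E_2),\qquad e_3=(B_3,C_3,F_3)$$
with $A_1\equiv_MA_2$, $B_1\equiv_MB_3$ and $C_2\equiv_MC_3$. A *solution* is a system $(A,B,D),(A,C,E),(B,C,F)$ of copies of these edges with $A\downarrow^KF$. By applying an automorphism, we may always keep one chosen edge in place.

We will show that every triangle problem has a free solution. The next two lemmas are versions of [KTW2, Theorems 2.23 and 2.24]. Their proofs adapt [KrR, Theorem 2.15 and Lemma 2.16]. The device of using sequences of different lengths, as in Lemma 4, appears in [KrR, Theorem 2.21].

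**Lemma 5.** *If $(A,B,D)$ is a Kim edge and $B\subseteq Y$, then there is $A'D'\equiv_BAD$ with $A'\downarrow^KY$ and $D'\downarrow_BY$.*

*Proof.* By Lemma 1(c), take $(|D|+|T|)^+$ conjugates $Y_k$ of $Y$ over $B$ that are independent over $B$. By extension, move $AD$ over $B$ so that $A\downarrow^K\bigcup_kY_k$. Some $k$ satisfies $D\downarrow_BY_k$. Move $Y_k$ to $Y$ over $B$. ∎

**Lemma 6.** *Every triangle problem has a solution with $D\downarrow_AE$.*

*Proof.* Write $e_2=(A,C,E)$ and put $\mu=(|E|+|T|)^+$. By Lemma 5, choose copies $(A,B^k,D^k)$ of $e_1$, for $k<\mu$, with
$$B^k\downarrow^KAD^{<k}\qquad\text{and}\qquad D^k\downarrow_AD^{<k}.$$

We build increasing complete types $p_k$ over $AB^{<k}$, for $k\le\mu$, whose realizations are Kim-independent from $AB^{<k}$. Start with $p_0=\operatorname{tp}(C/A)$, and take unions at limits. Given $p_k$, apply (K3) to the pair $AB^{<k}\downarrow^KB^k$. This gives $C'\models p_k$ with
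$$B^kC'\equiv_MB_3C_3,\qquad C'\downarrow^KAB^{\le k},\qquad AB^{<k}\downarrow^KB^kC'.$$
Put $p_{k+1}=\operatorname{tp}(C'/AB^{\le k})$.

Move $CE$ over $A$ so that $C\models p_\mu$. By Lemma 1(a), some $k$ satisfies $D^k\downarrow_AE$. Since $A\downarrow^KB^kC$, extension gives a copy $(B^k,C,F)$ of $e_3$ with $A\downarrow^KF$. ∎

Call a Kim edge *replicable* if, for every infinite $\kappa$, there is a free grid $(B_i,C_j,F_{ij})_{i,j<\kappa}$ of copies of it such that $(B_i)$ and $(C_j)$ are K-independent and $\bigcup_iB_i\downarrow^K\bigcup_jC_j$.

**Lemma 7.** *A triangle problem whose third edge is replicable has a free solution.*

*Proof.* Let $\lambda\ge|T|$ bound the sizes of the three edges. Take a grid $(B_i,C_j,F_{ij})$ for $e_3$ as in the definition, restricted to $i<\lambda^+$ and $j<\lambda^{++}$. Put $\mathbf B=\operatorname{acl}(\bigcup_iB_i)$ and $\mathbf C=\operatorname{acl}(\bigcup_jC_j)$.

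By (K4), there are copies $(A',B_i,D_i)$ of $e_1$ with $A'\downarrow^K\mathbf B$, and copies $(A'',C_j,E_j)$ of $e_2$ with $A''\downarrow^K\mathbf C$. Apply Lemma 6 to
$$\Big(A',\mathbf B,\ \mathbf B\cup\bigcup_iD_i\Big),\qquad\Big(A'',\mathbf C,\ \mathbf C\cup\bigcup_jE_j\Big),\qquad\Big(\mathbf B,\mathbf C,\ \mathbf B\mathbf C\cup\bigcup_{i,j}F_{ij}\Big).$$
After renaming, $A'=A''=A$, and for all $i,j$ we have $A\downarrow^KF_{ij}$ and $D_i\downarrow_AE_j$.

Use Lemma 3 to choose $j$ for $Z=\bigcup_iD_i$, and then $i$ for $Z'=E_j$. Dropping the indices, we have a solution with
$$D\downarrow_AE\qquad\text{and}\qquad F\downarrow_{BC}DE.$$
Its vertices are independent, by (K5) and $B\downarrow_AC$. From $D\downarrow_{AB}E$ and $D\downarrow_{BE}F$ we get $D\downarrow_{AB}EF$. Symmetrically, $E\downarrow_{AC}DF$. ∎

It remains to show that all Kim edges are replicable. We first do this for edges with an ultrapower of $M$ at one end.

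**Lemma 8.** *For algebraically closed $X,B\supseteq M$, there is a replicable Kim edge $(X,Y,\overline{XY})$ such that $Y$ contains a copy of $B$.*

*Proof.* Let $\Omega$ be the set of tuples from $M$ with the same length and sorts as $B$. Let $U$ be an ultrafilter on $\Omega$ containing $\varphi(M)$ for each $\varphi\in\operatorname{tp}(B/M)$. Take a variable $y_f$ for each function $f$ from $\Omega$ to a sort of $M$. Define a global type $q$ by
$$\varphi(y_{f_1},\dots,y_{f_r},c)\in q\iff\{t\in\Omega:\ \models\varphi(f_1(t),\dots,f_r(t),c)\}\in U.$$
This type is finitely satisfiable in $M$. A realization of $q|M$ enumerates an elementary extension of $M$ isomorphic to $M^\Omega/U$. The coordinate projections give a copy of $B$ inside it.

Let $(X_k)_{k<\kappa}$ be a coheir sequence over $M$ starting with $X$, and let $\mathbf X$ be its union. For $l<\kappa$ take $Y_l\models q|\mathbf XY_{<l}$, and put $F_{kl}=\overline{X_kY_l}$. By invariance, all the pairs $X_kY_l$ have the same type over $M$, and this type does not depend on $\kappa$.

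By finite satisfiability, both sequences are K-independent, their unions are Kim-independent, and all the vertices together are independent over $M$. By Lemma 1(d),(b),
$$\bigcup_kF_{kl}\ \downarrow_{\mathbf X}\ \overline{\mathbf XY_{<l}}.$$

We claim that $\operatorname{tp}(X_k/X_{<k}Y_l)$ is finitely satisfiable in $Y_l$. Suppose $\models\varphi(a,a',y_f)$, where $a\in X_k$, $a'\in X_{<k}$, and $y_f$ is the tuple of $Y_l$ indexed by a tuple $f$ of functions. Then $\models\varphi(a,a',f(t))$ for $U$-almost all $t$. For each such $t$, the coheir property gives a tuple $h(t)$ in $M$ with $\models\varphi(h(t),a',f(t))$. Hence $\models\varphi(y_h,a',y_f)$, which proves the claim.

By Lemma 1(d),(b) again, $F_{kl}\downarrow_{Y_l}\overline{X_{<k}Y_l}$. The grid is therefore free by Lemma 2(b), with rows indexed by $l$. ∎

**Proposition 9.** *Every Kim edge $e=(A,B,D)$ is replicable.*

*Proof.* Fix an infinite $\kappa$.

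*Step 1: one row.* We construct copies $(A,B_j,D_j)$ of $e$ for $j<\kappa$, and a continuous increasing chain $(X_j)_{j\le\kappa}$ of algebraically closed sets with $X_0=M$. Put $P_j=MB_{<j}$ and $R_j=AD_{<j}$. We require
$$P_j\subseteq X_j,\qquad A\downarrow^KX_j,\qquad R_i\downarrow_{P_i}X_j\ \text{ for all }i\le j,\tag{1}$$
$$B_j\downarrow^KX_j,\qquad D_j\downarrow_AR_j.\tag{2}$$

Condition (1) is trivial at $0$. At a limit $j$, finite character gives everything except the case $i=j$. For that case, base monotonicity gives $R_i\downarrow_{P_j}X_j$ for all $i<j$, and finite character applies again.

Suppose (1) holds at $j$. By Lemma 8, take a replicable edge $(X_j,Y,\overline{X_jY})$ with a copy $B'$ of $B$ inside $Y$. By Lemma 5, take a copy $(A',B',D')$ of $e$ with $A'\downarrow^KY$ and $D'\downarrow_{B'}Y$. By Lemma 7, the triangle problem
$$(A,X_j,R_jX_j),\qquad(A',Y,D'Y),\qquad(X_j,Y,\overline{X_jY})$$
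has a free solution. Keep its first edge in place, and call the other two $(A,Y_j,D_jY_j)$ and $(X_j,Y_j,X_{j+1})$. Let $B_j\subseteq Y_j$ be the image of $B'$.

Then $A\downarrow^KX_{j+1}$, $B_j\downarrow^KX_j$ and $D_j\downarrow_{AB_j}Y_j$. Freeness gives $D_j\downarrow_{AY_j}R_jX_{j+1}$, and hence
$$D_j\downarrow_{AB_j}R_jX_{j+1}.\tag{3}$$
Lemma 2(a) gives $B_j\downarrow_MR_j$, so $B_j\downarrow_AR_j$. Together with (3), this proves (2).

Freeness also gives $R_j\downarrow_{AX_j}X_{j+1}$, and (K5) gives $A\downarrow_{X_j}X_{j+1}$. Thus $R_j\downarrow_{X_j}X_{j+1}$. By (1) at $j$, it follows that $R_i\downarrow_{P_i}X_{j+1}$ for all $i\le j$.

In particular $R_j\downarrow_{P_{j+1}}X_{j+1}$. By (3), $D_j\downarrow_{R_jP_{j+1}}X_{j+1}$. So $R_{j+1}\downarrow_{P_{j+1}}X_{j+1}$, and (1) holds at $j+1$.

*Step 2: many rows.* Put $X=X_\kappa$, $P=P_\kappa$ and $R=R_\kappa$. Then $A\downarrow^KX$ and $R\downarrow_PX$. We construct $A^iR^i\equiv_XAR$, for $i<\kappa$, with
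$$X\downarrow^KA^{\le i},\qquad A^i\downarrow^KA^{<i},\qquad R^i\downarrow_XR^{<i}.$$
At stage $i$, put $Q=\overline{MA^{<i}}$, so that $X\downarrow^KQ$. Choose $A'\equiv_MA$ with $A'\downarrow^KQ$. Apply Lemma 6 to
$$(X,Q,XQR^{<i}),\qquad(X,A,XR),\qquad(Q,A',QA'),$$
keeping the first edge in place. The second edge of the solution provides $A^iR^i$.

Let $D_{ij}\subseteq R^i$ be the image of $D_j$, and consider the grid $(A^i,B_j,D_{ij})$ of copies of $e$. We check the conditions of Lemma 2(b).

- Since $R^i\downarrow_PX$, we have $R^i\downarrow_PR^{<i}$. So the rows are independent over $P=\bigcup_jB_j$.
- By (2), each family $(D_{ij})_j$ is independent over $A^i$.
- By (K5), $B_j\downarrow_MB_{<j}$ and $A^i\downarrow_MP$. Since also $A^i\downarrow_PA^{<i}$, the vertices are independent over $M$.

So the grid is free. The required instances of Kim-independence hold by construction. ∎

Lemma 7 and Proposition 9 together give:

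**Theorem 10.** *Every triangle problem has a free solution.*

*Proof of Theorem A.* Apply Theorem 10 to $(A_1,B,\overline{A_1B})$, $(A_2,C,\overline{A_2C})$ and $(B,C,\overline{BC})$, keeping the third edge in place. The first displayed conclusion is part of freeness. The second follows from the first and from $B\downarrow_M\overline{AC}$, which is Lemma 2(a). ∎

## 4. Gluing

Let $T^*$ be the complete theory of the monster model in Theorem B or Theorem C. Its *component theories* are the theory of the $L$-reduct in the first case, and the theories of the $L_i$-reducts in the second. In the first case $T_0$ satisfies (P).

In the second case we add the imaginary sorts of $T_\cap$. This preserves being an interpolative fusion [KTW1, Remark 2.5], and it does not affect NSOP$_1$ or NSOP$_H$. The common reduct, which we call $T_0$, then satisfies (S).

From now on, $\overline X$ and "closed" refer to algebraic closure in $T^*$, and $M$ is a small elementary submodel for $T^*$.

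Let $G$ be a finite graph without isolated vertices. A *diagram* assigns to each edge $e=uv$ of $G$ an edge $(A_u^e,A_v^e,D^e)$ of closed sets, so that the $T^*$-type of $A^e_v$ over $M$ depends only on $v$. A *realization* of the diagram, in $T^*$ or in a reduct, is a $G$-system whose edges are copies of the given ones in the sense of that theory.

### Fusions

We use two facts from [KTW2, §2.1 and Theorem 1.3].

- **(F1)** If complete $L_i(M)$-types $p_i$ have the same $L_\cap$-restriction, then $\bigcup_ip_i$ is realized in the monster model.
- **(F2)** The $T^*$-type of a closed set is implied by its $L_i$-types.

The uniqueness argument below is a version of Shelah's uniqueness of stable systems [Sh, XII.2].

**Lemma 11.** *Suppose a diagram has a free realization $\mathcal X_i$ in each component theory. Then it has a $T^*$-realization that has, for every $i$, the same $L_i$-type over $M$ as $\mathcal X_i$.*

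*Proof.* By (F1) and (F2), it suffices to show that any two free $T_0$-realizations $(A_v,D_e)$ and $(A'_v,D'_e)$ have the same $T_0$-type over $M$. We work in $T_0^{\rm eq}$.

For $e=uv$, put $K_e=\operatorname{acl}_0^{\rm eq}(A_uA_v)$. Let $g_e$ be an automorphism over $M$ taking $(A_u,A_v,D_e)$ to $(A'_u,A'_v,D'_e)$. The map sending each $A_v$ to $A_v'$ is elementary, by stationarity over $M$. We extend it in two rounds.

First we add the maps $g_e|K_e$, one at a time. Let $h$ be an automorphism extending the map built so far, and let $e=uv$ be the next edge. Put
$$C=M\cup\bigcup_{w\ne u,v}A_w,\qquad W=\operatorname{acl}_0^{\rm eq}(CA_u)\cup\operatorname{acl}_0^{\rm eq}(CA_v).$$
The set $W$ contains the domain of the map built so far.

Since $C\downarrow_MA_uA_v$, stability implies that $\operatorname{tp}_0(C/K_e)$ is finitely satisfiable in $M$. By Lemma 1(d), $\operatorname{tp}_0(W/K_e)$ is finitely satisfiable in $\operatorname{acl}^{\rm eq}_0(A_u)\cup\operatorname{acl}^{\rm eq}_0(A_v)$. By weak elimination of imaginaries, this union lies in $\operatorname{dcl}_0^{\rm eq}(A_uA_v)$.

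The automorphism $\sigma=h^{-1}g_e$ therefore fixes that union pointwise, and it permutes $K_e$. By finite satisfiability, $\sigma|K_e\cup\mathrm{id}_W$ is elementary. Composing with $h$ shows that $g_e|K_e\cup h|W$ is elementary, as required.

Next we add the maps $g_e|D_e$, one at a time. The type $\operatorname{tp}_0(D_e/K_e)$ is stationary. By freeness, $D_e$ is independent over $K_e$ from the current domain, and $D_e'$ is independent over $g_e(K_e)$ from the current range. So each extension is elementary. ∎

### Generic expansions by a reduct

Write $X\vee Y=\operatorname{acl}_0(XY)$ and $S(X)=S\cap X$. The $\operatorname{acl}_0$-closed sets form a modular lattice, and $S$ belongs to it by (H2). We use two facts.

- **(D1)** [dE, Proposition 1.15] Algebraic closure is the same in $T$ and $TS$. A $T$-elementary bijection between closed sets that preserves $S$ and its complement is $TS$-elementary.
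- **(D2)** Let $Z\supseteq M$ be small, and let $S'$ be $\operatorname{acl}_0$-closed with $S'\cap M=S(M)$. Then there is a $T$-elementary map $g$ on $Z$, fixing $M$, such that $g(z)\in S\iff z\in S'$.

To prove (D2), take a small $T$-model $N\supseteq Z$. By (H2), $(N,S'\cap N)$ is a model of $T_S$, and it extends $(M,S(M))$. Extend it to a model of $TS$. By model completeness, that model embeds elementarily in the monster model over $M$.

Say that closed sets $A,B$ *split* if $A\cap B=M$ and $S(A\vee B)=S(A)\vee S(B)$.

**Lemma 12.** *Closed sets $A,B$ with $A\cap B=M$ split if and only if*
$$B\cap(A\vee S)\subseteq M\vee S.\tag{4}$$
*Equivalently, they are independent over $M$ in the modular pregeometry $X\mapsto X\vee S$. If $A,B\supseteq M$ are closed and the $T^*$-type of $A$ over $B$ is finitely satisfiable in $M$, then they split.*

*Proof.* By the modular law, the set $I=(A\vee B)\cap(A\vee S)$ equals both $A\vee S(A\vee B)$ and $A\vee(B\cap(A\vee S))$.

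If $A,B$ split, then $I=A\vee S(B)$. So $B\cap(A\vee S)=B\cap I=M\vee S(B)$, which gives (4).

If (4) holds, then $I\subseteq A\vee(B\cap(M\vee S))=A\vee S(B)$. So $S(A\vee B)=S\cap I\subseteq S(A)\vee S(B)$, and the sets split.

The reformulation follows from $(A\vee S)\cap(B\vee S)=S\vee(B\cap(A\vee S))$.

Finally, membership of $b\in B$ in $A\vee S$ is witnessed by a formula
$$\exists s\subseteq S\ \ \tau(b,a,s),\tag{5}$$
where $a\in A$ and $\tau$ is an $L_0$-formula algebraic in its first variable. Finite satisfiability lets us replace $a$ by a tuple from $M$, which proves (4). It also gives $A\cap B=M$. ∎

**Lemma 13.** *Suppose that the two vertices of each edge of a diagram split, and that the diagram has a free $T$-realization. Then it has a $T^*$-realization with the same $T$-type over $M$, in which $A_w,D_e$ split whenever $w\notin e$.*

*Proof.* Transport the predicate from the diagram to the free realization. This gives $\operatorname{acl}_0$-closed sets $S_v\subseteq A_v$ and $S_e\subseteq D_e$.

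For a subgraph $G'$, let $W_{G'}$ be the join of $M$ and the cells of $G'$. Let $S_{G'}$ be the join of $S(M)$ and the corresponding sets $S_v,S_e$. If the subgraph $G''$ is obtained from $G'$ by adding one vertex or edge $c$, then the modular law gives
$$S_{G''}\cap W_{G'}=S_{G'}\vee(S_c\cap W_{G'}).$$

If $c$ is a vertex, then $S_c\cap W_{G'}=S(M)$ by Lemma 2(a). If $c=uv$ is an edge, then freeness and splitting give
$$S_c\cap W_{G'}=S_c\cap(A_u\vee A_v)=S_u\vee S_v.$$
In both cases $S_{G''}\cap W_{G'}=S_{G'}$. By induction, $S_G\cap W_{G'}=S_{G'}$ for every subgraph $G'$.

Taking $G'$ empty shows that (D2) applies to $Z=W_G$ and $S'=S_G$. Taking $G'$ to be a single edge shows, by (D1), that the image is a $T^*$-realization. Taking $G'$ to be an edge together with one more vertex gives the last assertion. ∎

## 5. Proofs of Theorems B and C

Both NSOP$_1$ and NSOP$_H$ pass to reducts. We prove the converses for the two constructions together.

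### Preservation of NSOP$_H$

Assume every component theory is NSOP$_H$. Let $\varphi(x,y)$ be a formula of $T^*$ that has a chain. Put $\lambda=|T^*|$ and $\kappa=\lambda^{+n}$, where $n$ is the number of vertices of $H$. Let $J=I_0+I_1+\cdots$ be a sum of $\omega$ copies of $\kappa$.

Name the parameters of $\varphi$ and Skolemize. Take an indiscernible sequence $(a_t)$ indexed by $\omega+J+\omega^*$, where $\omega^*$ is $\omega$ reversed, with $\varphi(a_s,a_t)$ for $s<t$. For $s\subseteq J$, let $N_s$ be the Skolem hull of $\{a_t:t\in\omega\cup s\cup\omega^*\}$. Forget the Skolem functions, embed $N_J$ in the monster model over the parameters, and put $M=N_\emptyset$.

Enumerate the hulls by Skolem terms. For $i<j$ in $J$, the edges $(N_i,N_j,N_{ij})$ are then $T^*$-copies of a single edge $\varepsilon$. Its cells are models of size at most $\lambda$, and its two vertices have the same type over $M$.

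**Claim.** The grid $(N_i,N_j,N_{ij})_{i\in I_0,\,j\in I_1}$ is free.

Let $s\subseteq J$ be finite, let $t_1,\dots,t_r\subseteq s$, and let $j\in J$ lie above all of $s$ or below all of $s$. Then
$$\operatorname{tp}\Big(\bigcup_lN_{t_l\cup\{j\}}\Big/N_s\Big)\ \text{ is finitely satisfiable in }\ \bigcup_lN_{t_l}.\tag{6}$$
Indeed, a formula involves only finitely many indices. So $j$ can be replaced by an index from $\omega^*$ or from $\omega$, respectively, without changing their order type.

Now use Lemma 1(b). Applying (6) to the largest index shows that the vertices are independent over $M$, and that each family $(N_{ij})_{j\in I_1}$ is independent over $N_i$. Applying it to the smallest index shows that the rows are independent over $\bigcup_jN_j$ in every finite subgrid. Lemma 2(b) shows that every finite subgrid is free. The claim follows by finite character.

Fix a component theory. Let $p(x,y)$ be the type over $M$, in that theory, of the pair $((N_i)_{i\in I_0},(N_j)_{j\in I_1})$. The blocks indexed by $I_0,I_1,\dots$ form a chain for each formula of $p$. By NSOP$_H$ and compactness, there are tuples $(A^v_i)_{i<\kappa}$, for $v\in H$, that realize $p$ along every arrow $u\to v$.

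For each arrow, transport the sets $N_{ij}$ by an automorphism of this reduct over $M$. This puts a free grid of copies of $\varepsilon$ on each arrow. By Lemma 4, the diagram that assigns $\varepsilon$ to every arrow of $H$ has a free realization in this component theory.

For fusions, Lemma 11 now gives a $T^*$-realization. For $TS$, the vertices of $\varepsilon$ split by (6) and Lemma 12, so Lemma 13 gives one.

Each vertex $A_v$ of this realization contains a tuple $b_v$ corresponding to $a_i\in N_i$. Then $\varphi(b_u,b_v)$ holds for every arrow $u\to v$. Hence $T^*$ is NSOP$_H$.

### NSOP$_1$ and Kim-independence

We use the following criterion ([CR, Proposition 5.8], [KR, Theorem 9.1]; see [KrR, Theorem 2.4]). Suppose an invariant relation over models satisfies strong finite character, existence, monotonicity, symmetry and the independence theorem. Then the theory is NSOP$_1$, and the relation implies Kim-independence.

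Assume every component theory is NSOP$_1$. Define $a\downarrow^*_Mb$ to mean that $\overline{Ma}$ and $\overline{Mb}$ are Kim-independent over $M$ in every component theory and, in the case of $TS$, that they split. Invariance, existence, monotonicity and symmetry follow from (K1) and Lemma 12.

*Strong finite character.* Suppose $a\not\downarrow^*_Mb$. Then there are finite tuples $a'\in\overline{Ma}$ and $b'\in\overline{Mb}$, and a formula $\psi(x',y')$ over $M$ true of them, such that
$$\models\psi(a'',b'')\ \text{ and }\ b''\equiv_Mb'\quad\Longrightarrow\quad a''\not\downarrow^*_Mb''.$$
If Kim-independence fails in a component theory, then $\psi$ comes from (K1). Otherwise (4) fails, and we use (5) for an element $b'\notin M\vee S$.

Choose $\alpha(x',x)$ over $M$, algebraic in $x'$ and true of $(a',a)$. Choose $\beta(y',b)$ isolating $\operatorname{tp}(b'/Mb)$. The formula
$$\exists x'y'\,\big(\alpha(x',x)\wedge\beta(y',b)\wedge\psi(x',y')\big)$$
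is true of $a$, and none of its solutions is $\downarrow^*$-independent from $b$ over $M$.

*The independence theorem.* Suppose $a_1\equiv_Ma_2$, $a_1\downarrow^*_Mb$, $a_2\downarrow^*_Mc$ and $b\downarrow^*_Mc$. Enumerate $\overline{Ma_1}$ and $\overline{Ma_2}$ compatibly, using an automorphism over $M$ that takes $a_1$ to $a_2$. The diagram
$$(\overline{Ma_1},\overline{Mb},\overline{Ma_1b}),\qquad(\overline{Ma_2},\overline{Mc},\overline{Ma_2c}),\qquad(\overline{Mb},\overline{Mc},\overline{Mbc})$$
is a triangle problem in each component theory. By Theorem 10, it has a free solution in each.

Lemma 11 or Lemma 13 gives a $T^*$-realization $(A,B,D),(A,C,E),(B,C,F)$ with $A\downarrow^*_MF$. Move its third edge back to the original one. The tuple $a\in A$ corresponding to $a_1$ then satisfies $a\equiv_{Mb}a_1$, $a\equiv_{Mc}a_2$ and $a\downarrow^*_Mbc$.

By the criterion, $T^*$ is NSOP$_1$, and $\downarrow^*$ implies Kim-independence.

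*The converse implication.* Let $A,B\supseteq M$ be closed and Kim-independent over $M$ in $T^*$. By (K4), there is a $T^*$-coheir sequence $(B_j)$ of length $(|A|+|T^*|)^+$ with $AB_j\equiv_MAB$ for all $j$. It is also a coheir sequence in each component theory. So (K2) gives Kim-independence of $A$ and $B$ in each of them.

In the case of $TS$, Lemma 12 shows that $(B_j)$ is independent over $M$ in the pregeometry $X\mapsto X\vee S$. By the counting argument of Lemma 1(a), some $B_j$ is independent from $A$ over $M$ in that pregeometry. So $A,B_j$ split, and hence $A,B$ split. Thus $A\downarrow^*_MB$ in both cases. ∎

## 6. Proof of Theorem D

Sufficiency of (H4) is d'Elbée's theorem. For the converse, let $T'$ be a model companion of $T_S$. Since $T_S$ is inductive, the models of $T'$ are exactly the existentially closed models of $T_S$.

Fix an $L$-formula $\varphi(x,y)$ with $x=(x_1,\dots,x_n)$. Call $b\in M\models T$ *large* if $\varphi(x,b)$ has a solution, in some elementary extension, that is $\operatorname{acl}_0$-independent over $M$. By compactness, $b$ fails to be large exactly when it satisfies some formula
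$$\exists z\,\forall x\,\Big(\varphi(x,y)\to\bigvee_{l<r}\tau_l(x_{i_l},x_{\ne i_l},z)\Big),$$
where each $\tau_l$ is an $L_0$-formula algebraic in its first variable. So largeness depends only on the $L$-type of $b$.

We claim that in every $(M,S)\models T'$, largeness is defined by
$$\Theta(y):\qquad\forall z_1\dots z_n\ \exists x\ \Big(\varphi(x,y)\wedge\bigwedge_ix_iz_i^{-1}\in S\Big).$$

Suppose $b$ is large, as witnessed by $a\in N\succ M$, and let $c\in M^n$. The tuple $d=(a_ic_i^{-1})_i$ is independent over $M$, so $\operatorname{acl}_0(Sd)\cap M=S$. Thus $(N,\operatorname{acl}_0(Sd))$ is a model of $T_S$ extending $(M,S)$. By (H1), $\varphi$ is equivalent to an existential formula. Existential closedness now gives the required $x$ in $M$. Hence $\Theta(b)$ holds.

Conversely, suppose $\Theta(b)$ holds. Take $N_1\succ M$ containing an $n$-tuple $c$ independent over $M$. Extend $(N_1,S)$ to $(N,S')\models T'$, which is an elementary extension of $(M,S)$. Since $S'\cap N_1=S$, the modular law gives $N_1\cap(M\vee S')=M$. By modularity, $c$ is therefore independent over $MS'$.

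By $\Theta(b)$, there is $a\in N$ with $\varphi(a,b)$ and $a_ic_i^{-1}\in S'$ for all $i$. The tuples $a$ and $c$ are interalgebraic over $S'$ in $T_0$. So $a$ is independent over $M$, and $b$ is large. This proves the claim.

In models of $T'$, the truth of $\Theta(b)$ thus depends only on the $L$-type of $b$. By compactness, $\Theta$ is $T'$-equivalent to an $L$-formula $\theta$. For any $M\models T$, the pair $(M,M)$ extends to a model of $T'$, whose $L$-reduct is an elementary extension of $M$. So $\theta$ defines largeness in every model of $T$. This is (H4). ∎

## References

Numbering for [dE], [KrR] and [KTW2] follows the arXiv versions.

- [BG] A. Block Gorman, *Companionability characterization for the expansion of an o-minimal theory by a dense subgroup*, Ann. Pure Appl. Logic 174 (2023).
- [Ch] A. Chernikov, *SOP$_2$ = SOP$_3$*, arXiv:2608.13291.
- [Chi] L. Chini, *Model theory of generic vector space endomorphisms V: The o-minimal case*, arXiv:2609.20184.
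- [CR] A. Chernikov and N. Ramsey, *On model-theoretic tree properties*, J. Math. Log. 16 (2016).
- [dE] C. d'Elbée, *Generic expansions by a reduct*, arXiv:1810.11722.
- [Ho] W. Hodges, *Model Theory*, Cambridge University Press, 1993.
- [Ki] J. Kim, *$n$-variable theorems for dividing lines characterized by positive consistency-inconsistency configurations, and their applications to preservation problems*, arXiv:2609.36394.
- [KR] I. Kaplan and N. Ramsey, *On Kim-independence*, J. Eur. Math. Soc. 22 (2020), 1423–1474.
- [KrR] A. Kruckman and N. Ramsey, *Generic expansion and Skolemization in NSOP$_1$ theories*, Ann. Pure Appl. Logic 169 (2018), 755–774; arXiv:1706.06616.
- [KTW1] A. Kruckman, C.-M. Tran and E. Walsberg, *Interpolative fusions I*, arXiv:1811.06108.
- [KTW2] A. Kruckman, C.-M. Tran and E. Walsberg, *Interpolative fusions II: Preservation results*, arXiv:2201.03534.
- [Mu] S. Mutchnik, *On NSOP$_2$ theories*, J. Eur. Math. Soc.
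- [Sh] S. Shelah, *Classification Theory*, 2nd ed., North-Holland, 1990.
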